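# Which sensitivity analyses for principal ignorability violation can be multiply robust?

Claude

*Autonomous unpublished manuscript*

## Abstract

Under principal ignorability (PI), complier and noncomplier effects have multiply robust estimators. Sensitivity analyses for PI give up part of this protection: they require a correct principal score model, or fourth-root rates for individual nuisance functions. We determine when this loss can be avoided. A sensitivity model that never conflicts with the data is a rule that turns two identified marginal distributions into a joint distribution. For variables with finitely many values, we prove that this joint distribution has a doubly robust estimator, in some variation independent parameterization of the nuisance functions, if and only if the rule is an exponential tilt, that is, it holds all odds ratios fixed. The parameterization is then unique: one must model the stratum given the outcome and the outcome given the stratum. Each of these can be fitted on its own, although stratum and outcome are never observed together. This yields triply robust estimators for general bounded outcomes, two-sided noncompliance and non-binary intermediate variables. For a binary outcome in a randomized trial with $d$ covariates, efficient estimation is possible when the Hölder exponents of the two nuisance functions sum to more than $d/2$, and root-$n$ estimation is impossible when they sum to less.

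## 1 Introduction

When some participants decline the treatment they are offered, investigators often ask about the effect of the offer on those who would accept it. Principal stratification [1] makes this question precise. With one-sided noncompliance, let $C$ indicate whether a person would take the treatment if offered, and let $Y_0$ be the outcome under control. The complier average causal effect (CACE) depends on the joint distribution of $C$ and $Y_0$. However, $C$ is seen only in the treatment arm and $Y_0$ only in the control arm.

*Principal ignorability* (PI) [2,3] fills this gap by taking $C$ and $Y_0$ to be independent given covariates $X$. It leads to triply robust estimators [4,5], which remain consistent when any one of the propensity score, principal score and outcome models is wrong.

Because the data cannot confirm PI, the analysis should be repeated under departures from it. Nguyen, Stuart, Scharfstein and Ogburn [5] developed such analyses for several outcome types and found that robustness is partly lost. Their odds ratio analysis needs both the principal score model and the control outcome model to be correct. With nonparametric fitting, it needs both functions to be estimated at rate $o_p(n^{-1/4})$. Later proposals have similar requirements [6,7]. The check on the main analysis is thus more exposed to misspecification than the main analysis itself.

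### 1.1 Our contribution

An analyst chooses a sensitivity model and also chooses which nuisance functions to model. Among sensitivity models compatible with all possible data, we find every pair of choices that preserves robustness.

Our main result, Proposition 4, shows that the sensitivity model must be an exponential tilt, and that the nuisance functions must be the two conditional laws $\mathrm P(C\mid Y_0,X)$ and $\mathrm P(Y_0\mid C,X)$. For any other pair of choices, no estimator of the joint distribution is uniformly consistent over the union of the two working models. This holds even in a randomized trial, and it requires no smoothness of the sensitivity model.

Propositions 1–3 and 5 show that the remaining choice works in full. We construct estimators that are consistent when any two of three models are correct, and whose rate conditions involve only products of errors. The construction covers the distribution-based, two-sided and non-binary extensions listed as future work in [5].

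Proposition 6 locates the smoothness threshold for root-$n$ estimation with a binary outcome. The threshold is the same at every odds ratio. In particular, efficient estimation can be possible when both the principal score and the control outcome mean are arbitrarily rough.

### 1.2 Related work

Besides [5], the closest work is that of Tong et al. [6] and Park, Lu and Yang [7]. The first uses an odds ratio to relax monotonicity, and the second gives sharp distribution-based bounds under PI violation. Both obtain double robustness conditional on a correct principal score model. Chen, Harhay and Li [8] give sharp bounds in terms of an unmeasured confounder.

Tilt models are not new. They come from the missing data literature [9] and were used for principal strata by Gilbert, Bosch and Hudgens [10] and, with covariates, by Jemiai et al. [11]. When two variables are observed *together*, their odds ratio has estimators that are doubly robust in the two conditional laws [12,13]. Proposition 2 is the counterpart for variables observed apart. Its $2\times2$ case reflects the fact that surfaces of constant odds ratio contain two families of lines [14]. Our fitting criterion is the semi-dual objective of entropic optimal transport [15], and the additive projection we use also appears in that literature [16].

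General conditions for double robustness are studied in [17–19], for a given functional. Here the functional and the parameterization are both free. Classical characterizations of odds ratios and matrix scaling [20,21] start from invariance or proportionality axioms, which we do not impose. To our knowledge, the characterization by robustness is new. Our lower bounds adapt mixture arguments of [22,23], and the estimator in Proposition 6 uses the Taylor expansion and U-statistic method of [24,25].

Section 2 describes the setting. Section 3 treats tilt models, and Section 4 shows that there are no other robust choices. Section 5 covers rates and mean-based models, and Section 6 concludes. All proofs are in the Appendix.

## 2 Setting, estimands, and the tilt assumption

### 2.1 Setting, estimands, and standard assumptions

Let $Z\in\{0,1\}$ be the assignment and $W_z$ the variable that would be recorded under assignment $z$. We observe $n$ independent copies of $O=(X,Z,W)$. Write $e_z(X)=\mathrm P(Z=z\mid X)$. For some fixed $\delta\in(0,1)$, we assume:

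- **A0** (consistency): $W=W_Z$.
- **A1** (ignorable assignment): $Z\perp\!\!\!\perp(W_1,W_0)\mid X$.
- **A2** (positivity): $e_z(X)\ge\delta$ for $z=0,1$.

The generic estimand is
$$\nu=\mathrm E[h(X,W_1,W_0)]$$
for a known bounded function $h$. We have two cases in mind.

*One-sided noncompliance.* Take $W_1=C$ and $W_0=Y_0$. The CACE is $\{\mathrm E[CY_1]-\mathrm E[CY_0]\}/\mathrm E[C]$. The terms $\mathrm E[CY_1]$ and $\mathrm E[C]$ are treatment arm means, which are estimated as in [5] whatever the sensitivity model. The term at issue is $\nu=\mathrm E[CY_0]$. The noncomplier effect is analogous.

*General principal strata.* Take $W_z=(S_z,Y_z)$, where $S_z$ is the potential intermediate variable. The average effect in any stratum of positive probability defined by $(S_1,S_0)$ is a ratio of two parameters of the form $\nu$.

### 2.2 The identification challenge and the tilt assumption

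Assumptions A0–A2 identify the law $F_z$ of $W_z$ given $X$, for each $z$. They say nothing about how the two margins are joined. Fix reference probability measures $\lambda_1,\lambda_0$ and a known *kernel* $\kappa\ge0$. For functions $a$ and $b$, called *potentials*, define
$$P_{a,b}(dw_1,dw_0\mid x)\ \propto\ \kappa(x,w_1,w_0)\exp\{a(x,w_1)+b(x,w_0)\}\,\lambda_1(dw_1)\lambda_0(dw_0).\tag{1}$$

- **A3-$\kappa$** (tilt): the law of $(W_1,W_0)$ given $X$ is $P_{a,b}$ for some unknown $a,b$.

The kernel is the sensitivity parameter. The law of $W_1$ given $(W_0,X)$ involves only $a$, and the law of $W_0$ given $(W_1,X)$ involves only $b$.

In the one-sided case, take $\kappa=\exp\{c\,t(x,y)\}$. Then $t=0$ is PI. For a binary outcome, $t=y\log\rho$ is the odds ratio model of [5].

In the two-sided case, $\kappa=\mathrm I(s_1\ge s_0)$ expresses monotonicity and PI. The kernel $\rho^{s_1s_0}$ relaxes monotonicity as in [6]. Multiplying either kernel by $\exp\{s_0t_1(y_1)+s_1t_0(y_0)\}$ relaxes PI. These kernels also make $Y_1$ and $Y_0$ independent given stratum and covariates, which has no bearing on average principal effects.

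For estimation we use one regularity condition.

- **A4** (bounds): $\kappa,|a|,|b|,|h|\le1/\delta$. There are sets $B_1,B_0$ with $\lambda_z(B_z)\ge\delta$ such that $\kappa\ge\delta$ whenever $w_1\in B_1$ or $w_0\in B_0$.

The monotonicity kernel satisfies the second part with $B_1=\{s_1=1\}$ and $B_0=\{s_0=0\}$. Candidate and fitted functions are required to obey the bounds in A2 and A4. The letter $D$ denotes a constant that depends only on the fixed constants of the model and may change between occurrences.

If $\kappa$ is bounded away from zero and infinity, then every pair of marginal densities bounded away from zero and infinity arises from (1) with bounded potentials [26]. The data therefore cannot contradict such a kernel.

## 3 Sensitivity analysis based on a tilt

### 3.1 Identification

Adding a function of $x$ to a potential does not change (1). We therefore measure a function $f(x,w_z)$ by $\|f\|^2=\mathrm E[\operatorname{var}_{\lambda_z}f(X,\cdot)]$. For a candidate $a'$, put
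$$a'^{*}(x,w_0)=\log\int\kappa(x,w,w_0)\exp\{a'(x,w)\}\,\lambda_1(dw),\qquad \mathcal L_1(a')=\mathrm E[a'^{*}(X,W_0)]-\mathrm E[a'(X,W_1)].\tag{2}$$
Define $b'^{*}$ and $\mathcal L_0(b')$ symmetrically. Each expectation in (2) involves one arm only, so it is identified.

**Proposition 1 (Identification, one potential at a time).** *Under A0–A4,*
$$D^{-1}\|a'-a\|^2\le \mathcal L_1(a')-\mathcal L_1(a)\le D\|a'-a\|^2,$$
*and likewise for $\mathcal L_0$ and $b$. In particular, $P_{a,b}$ and $\nu$ are identified.*

Up to a constant, $\mathcal L_1$ is the expected negative log-likelihood for the regression of $W_1$ on $(W_0,X)$. The only term of that log-likelihood that needs both variables is $\log\kappa$, and this term is free of $a'$. So the regression can be fitted without joint observations and without a model for $b$.

*Remark 1.* Remark 3 of [5] states that a tilt does not identify the stratum distributions of a continuous outcome. Proposition 1 shows that it does. Directly, $\mathrm P(C=1\mid Y_0,X)$ is logistic with offset $t(X,Y_0)$. Its average over the control outcome distribution is strictly increasing in the intercept and must equal the principal score.

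### 3.2 Estimation

We replace $h$ by a sum of two functions, each observable in one arm.

**Proposition 2 (Exact product bias).** *Assume A3-$\kappa$ and A4. Let $\hat a,\hat b$ be any candidate potentials, and let $\hat{\mathrm E}$ denote expectation under $P_{\hat a,\hat b}$. There are functions $\hat u_1(X,W_1)$ and $\hat u_0(X,W_0)$, bounded by $D$, such that $\hat r=h-\hat u_1-\hat u_0$ satisfies $\hat{\mathrm E}[\hat r\mid X,W_1]=\hat{\mathrm E}[\hat r\mid X,W_0]=0$. Moreover,*
$$\mathrm E[\hat r\mid X]=\frac{\hat{\mathrm E}\big[\hat r\,\{\exp(a-\hat a)-1\}\{\exp(b-\hat b)-1\}\mid X\big]}{\hat{\mathrm E}[\exp(a-\hat a+b-\hat b)\mid X]}.\tag{3}$$
*Hence $|\nu-\mathrm E\hat u_1-\mathrm E\hat u_0|\le D\|\hat a-a\|\,\|\hat b-b\|$.*

For $\nu=\mathrm E[CY_0]$ these functions are explicit. Let $\hat\omega(X,Y_0)$ be the fitted probability of $C=1$ given $(X,Y_0)$, and set
$$\hat m(X)=\frac{\hat{\mathrm E}[\hat\omega Y_0\mid X,C=0]}{\hat{\mathrm E}[\hat\omega\mid X,C=0]}.$$
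Then $\hat u_1=C\hat m$, $\hat u_0=\hat\omega\,(Y_0-\hat m)$ and $\hat r=(C-\hat\omega)(Y_0-\hat m)$.

To estimate single-arm means, take a fitted propensity score $\hat e$ and preliminary margins $\tilde F_z$. With $\tilde F_zf=\int f(X,w)\tilde F_z(dw\mid X)$, define
$$\mathcal A(f_1,f_0)=\sum_{z=0}^1\Big[\frac{\mathrm I(Z=z)}{\hat e_z(X)}\{f_z(X,W)-\tilde F_zf_z\}+\tilde F_zf_z\Big].\tag{4}$$
Holding fitted functions fixed and conditioning on $X$ gives
$$\mathrm E[\mathcal A(f_1,f_0)]-\mathrm Ef_1-\mathrm Ef_0=\sum_z\mathrm E\big[(e_z/\hat e_z-1)(F_z-\tilde F_z)f_z\big].\tag{5}$$

Given working models for $e$, $a$ and $b$, the estimator has three steps. Here $\mathrm P_n$ is the sample average.

1. Fit $\hat e$ by maximum likelihood. Fit the model $P_{a',b'}$ to the observed data by maximum likelihood, and let $\tilde F_z$ be its margins.
2. Let $\hat a$ minimize $\mathrm P_n\mathcal A(-a',a'^{*})$. Separately, let $\hat b$ minimize $\mathrm P_n\mathcal A(b'^{*},-b')$.
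3. Set $\hat\nu=\mathrm P_n\mathcal A(\hat u_1,\hat u_0)$.

**Proposition 3 (Triple robustness).** *Assume A0–A4. Let each working model be indexed by a compact set and be continuous in its index in the supremum norm. Then $\hat\nu$ is consistent if any two of the models for $e$, $a$ and $b$ are correct.*

*Remark 2.* Take a binary outcome, and let $\tilde F_z$ be the margins of $P_{\hat a,\hat b}$. Then step 3 is the influence function estimator of [5], so the difference lies in the nuisance models. In [5] one models the principal score $\pi(X)=\mathrm P(C=1\mid X)$ and the mean $\mu_0(X)=\mathrm E[Y_0\mid X]$. Under PI these are equivalent to $a$ and $b$. Away from PI, an error in either one produces errors in both potentials, so it enters (3) as a square.

## 4 Sensitivity analysis based on any other rule

We now ask whether a different sensitivity model, or a different choice of nuisance functions, could do as well. Let $W_1$ take $K\ge2$ values and $W_0$ take $L\ge2$ values. A method for arbitrary real outcomes must in particular handle this case.

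### 4.1 Rules, parameterizations, and robustness

Let $\Theta$ be the set of pairs $\theta=(p,q)$ of strictly positive probability vectors of lengths $K$ and $L$. Let $\theta(X)$ be the pair of margins given $X$.

A **sensitivity rule** is a measurable map $\sigma$ that assigns to every $\theta\in\Theta$ a $K\times L$ probability table with row sums $p$ and column sums $q$. Since the rule is defined for all margins, it never conflicts with the data. Its target is the joint distribution
$$\nu_\sigma=\mathrm E[\sigma(\theta(X))].$$
In the one-sided case, $\nu_\sigma$ gives the control outcome distributions of compliers and noncompliers. For a binary outcome, its only entry not determined by single-arm means is $\mathrm E[CY_0]$.

We call $\sigma$ a **tilt rule** if there is one positive matrix $\kappa$ such that every $\sigma(\theta)$ is obtained by rescaling the rows and columns of $\kappa$.

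A **nuisance parameterization** on a nonempty open set $\Omega\subseteq\Theta$ is a continuously differentiable map $(A,B)$ from $\Omega$ onto a product of two open sets in Euclidean spaces, with surjective derivative everywhere. Thus $A$ and $B$ are variation independent. They need not determine $\theta$. Write
$$\mathcal S_\alpha=\{\theta\in\Omega:A(\theta)=\alpha\},\qquad\mathcal T_\beta=\{\theta\in\Omega:B(\theta)=\beta\}.$$

We test robustness in a favorable experiment. Let $X$ be uniform on $[0,1]$ and $Z$ an independent fair coin. The analyst is given two constants $\alpha,\beta$ and is told that at least one is exactly right. That is, the measurable function $\theta(\cdot)$ takes all its values in $\mathcal S_\alpha$, or takes all its values in $\mathcal T_\beta$. Define
$$R_n(\alpha,\beta)=\inf_T\ \sup_{\theta(\cdot)}\ \mathrm E|T-\nu_\sigma|,$$
where $T$ ranges over all estimators and $|\cdot|$ is the Euclidean norm.

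We say that $\sigma$ is **doubly robust** for $(A,B)$ if $R_n(\alpha,\beta)\to0$ for every $(\alpha,\beta)$. This is a weak requirement. It holds whenever some bounded estimating function is unbiased if either working value is right.

### 4.2 The characterization

**Proposition 4 (Double robustness characterizes tilting).** *Let $\sigma$ be a sensitivity rule.*

*(i) The rule is doubly robust for some nuisance parameterization on $\Theta$ if and only if it is a tilt rule. A tilt rule parameterized by its potentials has $R_n(\alpha,\beta)=O(n^{-1/2})$.*

*(ii) The parameterization in (i) is unique up to order and relabeling. One component is a one-to-one function of the conditional law of $W_1$ given $W_0$. The other is a one-to-one function of the conditional law of $W_0$ given $W_1$.*

*(iii) If $\sigma$ is real analytic and doubly robust for some parameterization on some open set $\Omega$, however small, then it is a tilt rule.*

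The risk $R_n$ is nonincreasing in $n$. So when double robustness fails, there are working values at which every estimator has worst-case error bounded away from zero at all sample sizes.

The proof has two main ideas. First, $\theta(x)$ may vary on a scale too fine to be seen in the data, so robustness forces $\sigma$ to be linear on each level set. Second, a linear family of tables can stay nonnegative as a margin falls to zero only if the corresponding row or column shrinks proportionally. Counting such rows and columns shows that all odds ratios are fixed.

**Corollary 1.** *(a) Independence is the only rule that is doubly robust in the margins $(p,q)$. For binary $C$ and $Y_0$:*

*(b) A Gaussian copula rule with correlation $r$, $0<|r|<1$, is not doubly robust for any parameterization on any open set.*

*(c) Suppose the odds of $C=1$ given $Y_0$ may differ from the marginal odds by a factor of at most $\Lambda>1$, as in [7]. The rule attaining the sharp upper bound on $\mathrm E[CY_0]$ is not doubly robust for any parameterization on $\Theta$.*

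By (a), no change of estimator can restore double robustness in $(\pi,\mu_0)$ to the odds ratio analysis of [5]. The change of nuisance functions in Section 3 is necessary.

In contrast to (c), the sharp bounds for a binary outcome under an odds ratio restricted to $[\rho_1,\rho_2]$ are attained by the tilt rules at $\rho_1$ and $\rho_2$. Both endpoints therefore have triply robust estimators.

## 5 Other topics

### 5.1 Rate conditions for nonparametric estimation

Let $u_z$ be the functions of Proposition 2 at the true potentials. Let $\varphi=\mathcal A(u_1,u_0)-\nu$, with (4) evaluated at the true $e$ and $F_z$.

**Proposition 5 (Product rate conditions).** *Assume A0–A4. Let $\hat e,\hat a,\hat b$ be fitted on an independent sample or by cross-fitting. Let $\tilde F_z$ be the margins of $P_{\hat a,\hat b}$, and compute $\hat\nu$ as in step 3. Suppose that $\varepsilon_e=\|\hat e_1-e_1\|_{L^2}$, $\varepsilon_a=\|\hat a-a\|$ and $\varepsilon_b=\|\hat b-b\|$ are $o_p(1)$. Then*
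$$\hat\nu-\nu=\mathrm P_n\varphi+O_p(\varepsilon_a\varepsilon_b+\varepsilon_e\varepsilon_a+\varepsilon_e\varepsilon_b)+o_p(n^{-1/2}).$$
*If $\kappa\ge\delta$ everywhere, $\varphi$ is the efficient influence function.*

### 5.2 How much smoothness is needed

Consider one-sided noncompliance with a binary outcome, a known propensity score and a fixed odds ratio $\rho\in(0,\infty)$. The potentials reduce to two real functions:
$$\mathrm P(C=c,Y_0=y\mid X=x)\ \propto\ \rho^{cy}\exp\{c\,a(x)+y\,b(x)\}.$$
Here $a$ is the log odds of compliance among those with $Y_0=0$, and $b$ is the log odds of the outcome among noncompliers.

Let $X$ have an unknown density on $[0,1]^d$ with values in $[\delta,1/\delta]$. No smoothness of this density is assumed. Let $a$ and $b$ range over Hölder balls, centered at zero and of fixed radius, with exponents $s_a,s_b>0$. Put $s=s_a+s_b$ and $\nu=\mathrm E[CY_0]$.

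**Proposition 6 (Smoothness threshold).**

*(i) If $s>d/2$, there is an estimator with $\hat\nu-\nu=\mathrm P_n\varphi+o_p(n^{-1/2})$ uniformly over the model.*

*(ii) If $s<d/2$, every estimator has worst-case mean absolute error at least $D^{-1}n^{-2s/(d+2s)}$, which is of larger order than $n^{-1/2}$.*

At $\rho=1$ this is the threshold for the PI analysis, and it does not move with $\rho$.

For an example, take $\rho\ne1$, $s_a\ge d/2$ and $s_b$ arbitrarily small. When $a=0$, both $\pi$ and $\mu_0$ are smooth invertible functions of $b$. So neither can be estimated uniformly faster than $n^{-s_b/(2s_b+d)}$, and both fourth-root conditions of [5] fail. Yet $\nu$ can be estimated efficiently.

### 5.3 Mean-based sensitivity models

The generalized odds ratio model of [5] reduces to the binary case. Rescale the outcome to $[0,1]$, and imagine a Bernoulli variable with success probability $Y_0$. This variable follows the odds ratio model and has the same stratum means as $Y_0$. Every function of a binary variable is affine, so each formula can be evaluated at the rescaled outcome without changing its expectation. Triple robustness carries over.

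The mean ratio model of [3,5] sets $\mu_{01}=\rho\mu_{00}$, where $\mu_{0c}=\mathrm E[Y_0\mid X,C=c]$. Substitute $\hat\mu_0=\{1+(\rho-1)\hat\pi\}\hat\mu_{00}$ into the influence function of [5] for $\mathrm E[CY_0]$. With the true propensity score, the conditional bias is
$$-\frac{\rho\,(\hat\pi-\pi)(\hat\mu_{00}-\mu_{00})}{1+(\rho-1)\hat\pi}.$$
This model is therefore doubly robust in $(\pi,\mu_{00})$. It falls outside Proposition 4 because, for a binary outcome and $\rho\ne1$, it gives negative cell probabilities at some margins. So compatibility with all margins cannot be dropped from the characterization.

## 6 Discussion

Two properties are commonly wanted of a sensitivity model: it should never conflict with the observed distribution, and it should allow robust estimation. Together they single out exponential tilting and determine which nuisance functions to model. The argument uses only the fact that two variables are observed in different arms. It therefore applies also to the joint distribution of potential outcomes and to the fusion of unlinked samples.

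One practical cost is that the potentials must be refitted for each kernel. A working model that is correct at one kernel need not be correct at another. However, a union of confidence intervals over a range of kernels covers the true effect whenever the interval at the true kernel does. The models need only be adequate there.

Several questions remain. Proposition 4 concerns rules that do not vary with $x$, and robustness for the whole joint distribution. For outcomes with more than two values, we have not classified rules that are robust for a single mean only. Proposition 6 leaves open the case $s=d/2$ and the exact rate below the threshold. Finally, we have not studied finite-sample performance, and the plausible range of $\kappa$ remains a matter for subject knowledge.

# Appendix

## A Some lemmas

Let $H=\{(p,q)\in\mathbb R^K\times\mathbb R^L:\sum p_i=\sum q_j\}$. This is the linear span of $\Theta$, and it has dimension $K+L-1$.

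**Lemma 1.** *If $R_n(\alpha,\beta)\to0$, then $\sigma$ agrees on $\mathcal S_\alpha\cup\mathcal T_\beta$ with a linear map defined on $H$. Moreover, $\mathcal S_\alpha\cup\mathcal T_\beta$ spans $H$.*

For a matrix $M$, write $r_i(M)$ and $c_j(M)$ for its row and column sums. Let $U$ be a linear space of $K\times L$ matrices containing a matrix with positive entries. Call row $i$ *frozen* on $U$ if each entry of that row is a fixed multiple of $r_i$ throughout $U$. These multiples are necessarily positive. Define frozen columns in the same way.

**Lemma 2.** *Suppose that $U$ contains a positive matrix, that members of $U$ are determined by their margins, and that every member with positive margins has nonnegative entries. Then at least $\dim U$ rows are frozen, or at least $\dim U$ columns are frozen.*

**Proof of Lemma 1.** Let $\xi,\xi'$ be finitely supported probability measures with the same mean. Suppose each is supported within $\mathcal S_\alpha$ or within $\mathcal T_\beta$. We first show that
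$$\textstyle\int\sigma\,d\xi=\int\sigma\,d\xi'.\tag{6}$$

Split $[0,1]$ into $N$ equal intervals. Let $\theta(\cdot)$ be constant on each, with values drawn independently from $\xi$. The target is then within $O(N^{-1/2})$ of $\int\sigma\,d\xi$ in mean. Define a second prior from $\xi'$ in the same way.

The law of $(Z,W)$ given $X$ is affine in $\theta(X)$. So, given that $X_1,\dots,X_n$ fall in distinct intervals, the data have the same law under the two priors. The total variation distance between the two mixtures is thus at most $n^2/N$. By the triangle inequality,
$$2R_n(\alpha,\beta)\ge(1-n^2/N)\,\big|\textstyle\int\sigma\,d(\xi-\xi')\big|-O(N^{-1/2}).$$
Letting $N\to\infty$ and then $n\to\infty$ gives (6).

Any affine dependence among points of $\mathcal S_\alpha$ splits into positive and negative parts, which after normalization form such a pair $\xi,\xi'$. By (6), $\sigma$ respects the dependence. So the restriction of $\sigma$ to $\mathcal S_\alpha$ extends to an affine map on the affine hull of $\mathcal S_\alpha$. The same holds for $\mathcal T_\beta$. By (6) again, the two extensions agree on $\operatorname{conv}\mathcal S_\alpha\cap\operatorname{conv}\mathcal T_\beta$.

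Take $\theta_0\in\mathcal S_\alpha\cap\mathcal T_\beta$. Since $(A,B)$ has surjective derivative, the tangent spaces of the two level sets at $\theta_0$ together span the tangent space of $\Theta$. Suppose an affine function is nonnegative on $\mathcal S_\alpha$ and nonpositive on $\mathcal T_\beta$. It vanishes at $\theta_0$, and its derivative vanishes on both tangent spaces. So it is identically zero on $\Theta$.

This has two consequences. First, the union spans $H$. Second, the relative interiors of the two convex hulls meet, because convex sets with disjoint relative interiors can be properly separated by a hyperplane [27, Theorem 11.3].

Near a common relative interior point, the intersection of the convex hulls coincides with the intersection of the affine hulls. The two affine maps therefore agree on the whole intersection of their domains, and so they have a common affine extension. Finally, an affine map on $H\cap\{\sum p_i=1\}$ extends linearly to $H$. ∎

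**Proof of Lemma 2.** Let $P\in U$ be positive. If $M\in U$ has nonnegative margins, then $M+tP$ is nonnegative for every $t>0$, and hence so is $M$.

Let $\mathcal K$ be the convex cone generated by the functionals $r_i$ and $c_j$ in the dual space of $U$. By Farkas' lemma, each entry functional $M\mapsto M_{ij}$ belongs to $\mathcal K$. The cone spans the dual space, because margins determine members of $U$. It contains no line, because all its generators are positive at $P$. Hence $\mathcal K$ is generated by its extreme rays. There are at least $\dim U$ of these, and each is spanned by a row sum or a column sum.

Suppose $r_i$ spans an extreme ray. Since $r_i=\sum_jM_{ij}$ and every summand lies in $\mathcal K$, each $M_{ij}$ is a multiple of $r_i$. So row $i$ is frozen. The same argument applies to columns.

If only row sums are extreme, or only column sums, the lemma follows. Otherwise, take any extreme $r_i$ and any extreme $c_j$. Both are proportional to the nonzero functional $M_{ij}$. Then all extreme rays coincide, so $\dim U=1$, and the lemma again follows. ∎

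## B Proofs for Section 3

We use the following consequences of A4. The joint density of $P_{a,b}$ and both conditional densities, relative to the reference measures, are bounded above. The marginal densities are bounded above and below. The joint and conditional densities are bounded below wherever $w_1\in B_1$ or $w_0\in B_0$.

**Proof of Proposition 1.** Given $(X,W_0)$, the variable $W_1$ has density $\kappa\exp(a-a^*)$. With $f=a'-a$, it follows that $a'^{*}-a^*=\log\mathrm E[\exp f\mid X,W_0]$. Therefore
$$\mathcal L_1(a')-\mathcal L_1(a)=\mathrm E\big\{\log\mathrm E[\exp f\mid X,W_0]-\mathrm E[f\mid X,W_0]\big\}.$$

For $t\in[0,1]$, the second derivative of $\log\mathrm E[\exp(tf)\mid X,W_0]$ is the variance of $f$ under a tilted law. Since $f$ is bounded, this law has density bounded above and below relative to the untilted one. By Taylor's theorem, the display is within constant factors of $\mathrm E[\operatorname{var}(f\mid X,W_0)]$.

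This conditional variance is always at most $D\operatorname{var}_{\lambda_1}f$. It is at least $D^{-1}\operatorname{var}_{\lambda_1}f$ when $W_0\in B_0$, an event of probability at least $D^{-1}$ given $X$. This proves both inequalities.

Thus the identified function $\mathcal L_1$ determines $a$ up to a function of $X$. The argument for $b$ is symmetric. ∎

**Proof of Proposition 2.** Work conditionally on $X$, and put $Q_z=\hat{\mathrm E}[\,\cdot\mid X,W_z]$. For every $w_1$, the fitted law of $W_0$ given $W_1=w_1$ dominates $D^{-1}\lambda_0(\cdot\cap B_0)$. So $Q_1Q_0$ contracts the oscillation of a function of $W_1$ by a fixed factor less than one.

The function $k=Q_1(h-Q_0h)$ has fitted mean zero, as do all its iterates under $Q_1Q_0$. Their supremum norms are thus bounded by their oscillations. Hence
$$\hat u_1=\sum_{j\ge0}(Q_1Q_0)^jk,\qquad\hat u_0=Q_0(h-\hat u_1)\tag{7}$$
are well defined and bounded by $D$. By construction, $Q_0\hat r=0$. Also $Q_1\hat r=k-\hat u_1+Q_1Q_0\hat u_1=0$.

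The density of $P_{a,b}$ relative to $P_{\hat a,\hat b}$ is proportional to $\exp(a-\hat a)\exp(b-\hat b)$. Under $\hat{\mathrm E}$, the residual $\hat r$ is orthogonal to each of these two factors and to constants. This gives (3).

For the bound, center $a-\hat a$ and $b-\hat b$ under $\lambda_1$ and $\lambda_0$, which changes neither law. The absolute value of (3) is then at most $D\int|a-\hat a|\,d\lambda_1\int|b-\hat b|\,d\lambda_0$. Average over $X$ and apply the Cauchy–Schwarz inequality. ∎

**Proof of Proposition 3.** Every function averaged in steps 1–3 is bounded and depends continuously, in the supremum norm, on indices in a compact set. For $\hat u_z$ this follows from the uniform convergence of (7). So the law of large numbers holds uniformly over all indices.

If the propensity model is correct, the Kullback–Leibler risk of $\hat e$ tends to zero in probability. By Pinsker's inequality, $\mathrm E|\hat e_z-e_z|\to0$ in probability. If both potential models are correct, the same argument and A2 show that the mean total variation distance between $\tilde F_z$ and $F_z$ tends to zero in probability.

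One of these two cases holds. So (5) is $o_p(1)$ uniformly over functions with a fixed bound. The criteria in step 2 therefore converge uniformly to $\mathcal L_1$ and $\mathcal L_0$, and $\hat\nu=\mathrm E\hat u_1+\mathrm E\hat u_0+o_p(1)$.

At least one potential model is correct. By Proposition 1, the error of that fitted potential tends to zero. The other error is bounded, so Proposition 2 completes the proof. ∎

## C Proofs for Section 4

**Proof of Proposition 4.**

*Part 1: Tilt rules are doubly robust.* Set the first coordinate of each potential to zero. The map from potentials to margins is the mean value map of a minimal exponential family on a finite set. It is therefore a diffeomorphism from $\mathbb R^{K-1}\times\mathbb R^{L-1}$ onto $\Theta$, and its inverse is a nuisance parameterization.

Given working potentials $(\alpha,\beta)$, form $\hat u_1,\hat u_0$ for the indicator $h$ of each cell. Identity (3) holds at each $x$ and needs no uniform bound on the true potentials. It shows that $\mathrm P_n[2Z\hat u_1+2(1-Z)\hat u_0]$ is unbiased if either working value is right. The summands are bounded, so $R_n=O(n^{-1/2})$.

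*Part 2: Linear families of tables.* From now on, let $\sigma$ be doubly robust on $\Omega$, where $\Omega=\Theta$ or $\sigma$ is analytic. Put
$$U_\alpha=\operatorname{span}\sigma(\mathcal S_\alpha),\qquad V_\beta=\operatorname{span}\sigma(\mathcal T_\beta).$$

The linear map of Lemma 1, followed by taking margins, is the identity on a spanning set of $H$. So taking margins is an isomorphism from $U_\alpha+V_\beta$ onto $H$. The two spaces share a nonzero table, because $\mathcal S_\alpha$ meets $\mathcal T_\beta$. Hence, for all $\alpha,\beta$,
$$\dim(U_\alpha+V_\beta)=K+L-1,\qquad\dim U_\alpha+\dim V_\beta\ge K+L.\tag{8}$$

We claim that
$$\text{if } M\in U_\alpha\cup V_\beta\text{ has margins }\theta\in\Theta,\text{ then }M=\sigma(\theta).\tag{9}$$
By symmetry, let $M\in U_\alpha$. If $\theta\in\Omega$, then $M$ and $\sigma(\theta)$ lie in $U_\alpha+V_{B(\theta)}$ and have equal margins, so they are equal. This settles the case $\Omega=\Theta$.

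In the analytic case, consider the members of $U_\alpha$ with margins in $\Theta$. They form a convex open subset of an affine space. The identity in (9) is analytic on this set and holds on a nonempty open part of it, so it holds throughout.

By (9) and rescaling, members of $U_\alpha$ or $V_\beta$ with positive margins are nonnegative. Lemma 2 therefore applies to any of these spaces that contains a positive table.

We also record two facts about every rule.

- **(F1)** No entry vanishes identically, since $\sigma_{ij}\ge p_i+q_j-1$.
- **(F2)** If $q$ is uniform and $p_1\to1$, the proportions within every column tend to $(1,0,\dots,0)$. The symmetric statement holds for rows.

*Part 3: Positivity when $\Omega=\Theta$.* Suppose $\sigma_{ij}(\theta)=0$. On $U_{A(\theta)}$, the linear functional $M_{ij}$ is nonnegative near $\sigma(\theta)$ and zero at that point. So it vanishes on $U_{A(\theta)}$.

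Every $\mathcal T_\beta$ meets $\mathcal S_{A(\theta)}$. Applying the same argument at a common point shows that $M_{ij}$ vanishes on every $V_\beta$. Then $\sigma_{ij}\equiv0$, contrary to (F1). So every table $\sigma(\theta)$ is positive.

*Part 4: Necessity in (i).* We show that each $U_\alpha$ and each $V_\beta$ has all its rows frozen or all its columns frozen. By Lemma 2 and symmetry, it suffices to rule out the following case: some $U_\alpha$ has at least $\dim U_\alpha$ frozen columns, but fewer than $L$.

In this case $\dim U_\alpha<L$, so (8) gives $\dim V_\beta>K$ for every $\beta$. There are only $K$ rows, so Lemma 2 gives $V_\beta$ at least $\dim V_\beta$ frozen columns. By (8), some column is frozen on both $U_\alpha$ and $V_\beta$. Its proportions are the same on both spaces, since they share a positive table.

Every $\sigma(\theta)$ belongs to some $V_\beta$. So every $\sigma(\theta)$ has a column whose proportions lie in one fixed finite set of strictly positive vectors, namely those of the frozen columns of $U_\alpha$. This contradicts (F2).

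Freezing all rows, or all columns, fixes the odds ratios $\sigma_{ij}\sigma_{11}/(\sigma_{i1}\sigma_{1j})$. These ratios are thus constant on every $\mathcal S_\alpha$ and every $\mathcal T_\beta$. Any two points $\theta,\theta'$ are linked through a point of $\mathcal S_{A(\theta)}\cap\mathcal T_{B(\theta')}$. So the odds ratios equal constants $\kappa_{ij}>0$ on $\Theta$, and $\sigma$ is the tilt rule with kernel $\kappa$.

*Part 5: Statement (ii).* The spaces $U_\alpha$ and $V_\beta$ cannot both have all rows frozen. If they did, their sum would consist of row rescalings of a common table, and its dimension would be at most $K$, contrary to (8). Likewise, they cannot both have all columns frozen.

This holds for every pair $(\alpha,\beta)$. So, after exchanging $A$ and $B$ if needed, every $U_\alpha$ has all columns frozen and every $V_\beta$ has all rows frozen. Thus $A$ determines the column proportions, which are the law of $W_1$ given $W_0$. Similarly, $B$ determines the row proportions.

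Conversely, let $\sigma(\theta)$ and $\sigma(\theta')$ have the same column proportions, and pick $\theta''\in\mathcal S_{A(\theta')}\cap\mathcal T_{B(\theta)}$. The positive tables $\sigma(\theta'')$ and $\sigma(\theta)$ have the same row proportions and the same column proportions, so they are equal. Hence $\theta''=\theta$ and $A(\theta)=A(\theta')$. The argument for $B$ is the same.

*Part 6: Statement (iii).* By (F1) and analyticity, $\Omega$ contains a ball on which $\sigma$ is positive. Fix $\theta$ in this ball, and let $U=U_{A(\theta)}$ and $V=V_{B(\theta)}$. By Lemma 2 and (8), one of the following holds:

- all rows are frozen on one space and all columns on the other;
- some row is frozen on both spaces;
- some column is frozen on both spaces.

Accordingly, the vector of odds ratios, or the proportions within some row, or those within some column, is constant along both level sets near $\theta$. The tangent spaces of the two level sets span that of $\Theta$, so this quantity has zero derivative at $\theta$.

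The ball is therefore covered by the zero sets of $1+K+L$ analytic maps. One of these maps vanishes identically, so one of the listed quantities is constant on the ball.

Constant row or column proportions would extend to all of $\Theta$ by analyticity, contrary to (F2). So the odds ratios equal constants $\kappa_{ij}>0$ on the ball. The $2\times2$ minors of the matrix $(\sigma_{ij}/\kappa_{ij})$ vanish there, and hence on $\Theta$. This matrix thus always has rank one, and $\sigma$ is a tilt rule. ∎

**Proof of Corollary 1.** (a) Independence is doubly robust in the margins by Part 1 with $\kappa\equiv1$. Conversely, Lemma 1 makes $\sigma(p,q)$ affine in $p$ for fixed $q$. As $p$ tends to the $i$th vertex, the table tends to the one with $q$ in row $i$ and zeros elsewhere. Hence $\sigma_{ij}=p_iq_j$.

(b) The Gaussian rule is analytic. Let both success probabilities equal $t\to0$. Under a tilt rule, the joint success probability divided by $t^2$ tends to the odds ratio. Under the Gaussian rule, the joint success probability is $t^{2/(1+r)+o(1)}$, so the ratio tends to zero or infinity. Apply Proposition 4(iii).

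(c) Fix $\mathrm P(C=1)$. As $\mathrm P(Y_0=1)\to0$, only the constraint at $Y_0=1$ binds, and the odds ratio of the maximizing table tends to $\Lambda$. For a suitable value of $\mathrm P(Y_0=1)$, both constraints bind and the odds ratio is $\Lambda^2$. So the rule is not a tilt, and Proposition 4(i) applies. ∎

## D Proofs for Section 5

**Proof of Proposition 5.** Condition on the training sample. By A4, the density ratio $dP_{a,b}/dP_{\hat a,\hat b}$ differs from one by $O(\varepsilon_a+\varepsilon_b)$ in $L^2$. So (5) is $O\{\varepsilon_e(\varepsilon_a+\varepsilon_b)\}$. Together with Proposition 2, this gives the stated bias. By Chebyshev's inequality, the expansion follows once we show that the fitted summand converges in $L^2$ to $\nu+\varphi$.

Let $f_z=\hat u_z-u_z$ and $r=h-u_1-u_0$, so that $f=f_1+f_0$ equals $r-\hat r$. Since $\mathrm E[fr\mid X]=\hat{\mathrm E}[f\hat r\mid X]=0$,
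$$\mathrm E[f^2]=-\mathrm E[f\hat r]=O(\varepsilon_a+\varepsilon_b).$$
Restricting this expectation to $W_{1-z}\in B_{1-z}$, where the joint density is bounded below, gives $\|f_z\|^2\le D\,\mathrm E[f^2]$.

So each $f_z$ is within $o_p(1)$ in $L^2$ of a function of $X$, and these two functions sum to $o_p(1)$. Moving a function of $X$ from one argument of $\mathcal A$ to the other leaves (4) unchanged. We may therefore take $f_z\to0$ in $L^2$. The convergence of $\hat e$ and $\tilde F_z$ then gives the claim.

For efficiency, let $\kappa\ge\delta$. Multiply the observed-data density by $1+tg$, where $g$ is any bounded function of mean zero. The perturbed margins arise from potentials $a_t,b_t$ [26]. These are uniformly bounded after centering, because $\exp(a_t)$ is proportional to the marginal density divided by $\int\kappa\exp(b_t)\,d\lambda_0$, and similarly for $b_t$.

Since $a_t$ minimizes the perturbed loss $\mathcal L_{1,t}$, Proposition 1 gives
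$$D^{-1}\|a_t-a\|^2\le(\mathcal L_1-\mathcal L_{1,t})(a_t)-(\mathcal L_1-\mathcal L_{1,t})(a)\le D|t|\,\|a_t-a\|.$$
So $\|a_t-a\|=O(t)$, and likewise for $b_t$. Now apply (3) and (5), with the perturbed law as the truth and the original law as the fit. This gives $\nu_t-\nu=t\,\mathrm E[\varphi g]+O(t^2)$. Hence $\varphi$ is the gradient in a model with full tangent space. ∎

**Proof of Proposition 6(i).** All bounds below are uniform over cells and over the model.

*Part 1: Local approximation.* Choose $\tau$ with $d/(2s)<\tau<1$. Divide $[0,1]^d$ into $N\asymp n^\tau$ cubes of side $\eta$. Then $\eta^s=o(n^{-1/2})$, and $\bar n=n/N$ grows as a power of $n$. Let $P_k$ be the law of $O$ given that $X$ is in cell $k$, and let $\nu_k$ be the mean of $CY_0$ in that cell.

For scalars $\alpha,\beta$, define
$$\ell(O;\alpha,\beta)=\frac{1-Z}{e_0}\{\log(1+\rho^Y\exp\alpha)-Y\beta\}+\frac{Z}{e_1}\{\log(1+\rho^C\exp\beta)-C\alpha\}.$$
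Its mean given $X$ is a convex function of $\alpha$ plus a convex function of $\beta$. These are minimized at $a(X)$ and $b(X)$, and their second derivatives are bounded above and below on bounded sets.

Let $\psi(O;\alpha,\beta)$ be the summand of Proposition 5 at the true $e$ and at potentials $(\alpha,\beta)$. It is smooth in $(\alpha,\beta)$. On bounded sets, (3) and (5) give
$$\big|\mathrm E[\psi\mid X]-\mathrm E[CY_0\mid X]\big|\le D\,|\alpha-a(X)|\,|\beta-b(X)|.\tag{10}$$

In cell $k$, substitute for $\alpha$ and $\beta$ polynomials of degree $\lceil\max(s_a,s_b)\rceil$ in the rescaled coordinates. Let $t=(t_a,t_b)$ be their coefficients, and write $\ell_t$ and $\psi_t$ for the resulting functions of $O$.

The density bounds make $P_k\ell_t$ strongly convex on bounded sets. At the Taylor coefficients of $a$ and $b$, its two gradient blocks are $O(\eta^{s_a})$ and $O(\eta^{s_b})$. The objective separates in $t_a$ and $t_b$. So its minimizer $t_k$ gives polynomials uniformly within $O(\eta^{s_a})$ of $a$ and $O(\eta^{s_b})$ of $b$. By (10),
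$$T_k:=P_k\psi_{t_k}=\nu_k+O(\eta^s).$$
Inequality (10) also shows that the gradient of $\mathrm E[\psi\mid X]$ vanishes at the true potentials. Hence
$$\nabla_tP_k\psi_{t}\big|_{t=t_k}=o(1),\qquad\sup_O|\psi_{t_k}(O)-\nu-\varphi(O)|=o(1),\tag{11}$$
where the supremum is over observations in cell $k$.

*Part 2: $T_k$ is a smooth function of a mean.* Fix $J\ge2$ such that $\bar n^{-(J+1)/3}=o(n^{-1/2})$. Fix a ball that contains every possible $t_k$ at distance at least two from its boundary. Let $\mathbb H$ be a Sobolev Hilbert space of pairs of functions on this ball, of order high enough to embed in $C^{J+2}$. Then
$$\xi(O)=\big(t\mapsto\ell_t(O),\ t\mapsto\psi_t(O)\big)$$
is bounded in $\mathbb H$. With $\xi_k=P_k\xi$ and $\Gamma(f_1,f_2)=f_2(\arg\min f_1)$, we have $T_k=\Gamma(\xi_k)$.

Let $\mathcal D\subset\mathbb H$ be the open set of pairs such that the norm is below a large constant, the Hessian of $f_1$ exceeds a small fixed multiple of the identity, and the minimizer of $f_1$ is at distance more than one from the boundary. This set contains a ball of fixed radius around each $\xi_k$. By the implicit function theorem applied to $\nabla f_1(t)=0$, the derivatives of $\Gamma$ up to order $J+1$ exist and are uniformly bounded on $\mathcal D$. In particular,
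$$\Gamma'(\xi_k)[\xi(O)-\xi_k]=\psi_{t_k}(O)-T_k-(\nabla P_k\psi_{t_k})^\top(\nabla^2P_k\ell_{t_k})^{-1}\nabla\ell_{t_k}(O).$$
By (11), this equals $\nu+\varphi(O)-\nu_k$ plus a term that has $P_k$-mean zero and is uniformly $o(1)$.

*Part 3: The estimator.* Set aside $\lfloor n/\log n\rfloor$ observations as a pilot sample, and let $\bar\xi_k$ be the pilot average of $\xi$ in cell $k$. Suppose $n_k$ of the remaining $n'$ observations fall in cell $k$. Define
$$\hat T_k=\sum_{j=0}^J\frac1{j!}\operatorname*{avg}_{i_1,\dots,i_j}\Gamma^{(j)}(\bar\xi_k)\big[\xi(O_{i_1})-\bar\xi_k,\dots,\xi(O_{i_j})-\bar\xi_k\big],\qquad\hat\nu=\sum_k\frac{n_k}{n'}\hat T_k.$$
The average is over tuples of distinct non-pilot observations in the cell. Set $\hat T_k=0$ if $n_k<J$, if the cell has no pilot observations, or if $\bar\xi_k\notin\mathcal D$.

With probability tending to one, every $n_k$ is of order $\bar n$, every pilot count is of order $\bar n/\log n$, and $\|\bar\xi_k-\xi_k\|_{\mathbb H}\le\bar n^{-1/3}$ for every $k$. This follows from binomial tail bounds, Hoeffding's inequality for bounded Hilbert space variables, and a union bound. Condition on the pilot sample and all cell labels, within this event.

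Let $\Gamma_k$ be the Taylor polynomial of $\Gamma$ of degree $J$ at $\bar\xi_k$. Recentering each argument of $\hat T_k$ at $\xi_k$ writes $\hat T_k$ as a sum of three parts:

- the constant $\Gamma_k(\xi_k)=T_k+O(\bar n^{-(J+1)/3})$;
- the cell average of $\Gamma_k'(\xi_k)[\xi(O_i)-\xi_k]$, where $\Gamma_k'(\xi_k)=\Gamma'(\xi_k)+o(1)$;
- degenerate U-statistics of orders $2,\dots,J$ with bounded kernels, whose total variance is $O(\bar n^{-2})$.

So $\hat T_k$ is the cell average of $\nu+\varphi(O_i)$, plus a bias that is $o(n^{-1/2})$, plus a centered remainder of variance $o(1/\bar n)$. The remainders are conditionally independent across cells. Their weighted sum has variance $\sum_k(n_k/n')^2\,o(1/\bar n)=o(1/n)$.

Thus $\hat\nu-\nu$ is the non-pilot average of $\varphi$ plus $o_p(n^{-1/2})$. Since $n'/n\to1$, this average differs from $\mathrm P_n\varphi$ by $o_p(n^{-1/2})$. ∎

**Proof of Proposition 6(ii).**

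*Part 1: Two priors.* Divide $[0,1]^d$ into $N=\eta^{-d}$ cubes. Let $\chi$ be a nonzero smooth function, compactly supported in the open unit cube and odd about its center. Let $\chi_k$ be its rescaled copy in cell $k$. On that cell, put $g_a=\epsilon\eta^{s_a}\chi_k$ and $g_b=\epsilon\eta^{s_b}\chi_k$, where $\epsilon$ is a small constant.

With independent fair signs $\zeta_k$, define unnormalized densities of $(X,C,Y_0)$ on cell $k$ by
$$p^+=\frac{\rho^{cy}}{3+\rho}(1+\zeta_kg_a)^c(1+\zeta_kg_b)^y,\qquad p^-=\gamma_0\,\rho^{cy}(\gamma_a+\zeta_kg_a)^c(\gamma_b-\zeta_kg_b)^y.$$
Their averages over $\zeta_k$ are
$$\bar p^+=\frac{\rho^{cy}}{3+\rho}(1+cy\,g_ag_b),\qquad\bar p^-=\gamma_0\,\rho^{cy}(\gamma_a^c\gamma_b^y-cy\,g_ag_b).$$

Choose $(\gamma_0,\gamma_a,\gamma_b)$ as a smooth function of $g_ag_b$, equal to $(1/(3+\rho),1,1)$ at zero, so that the tables $\bar p^+$ and $\bar p^-$ have the same margins at every $x$. The implicit function theorem permits this. At zero, the derivative of the total mass and the two success masses with respect to $(\log\gamma_0,\log\gamma_a,\log\gamma_b)$ is the Gram matrix of $(1,c,y)$ under a positive table, which is invertible.

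The terms linear in $\zeta_k$ are odd about the center of the cell, so they integrate to zero. Hence all cells have the same mass, under both priors and for all signs, and one constant normalizes every density. For small $\epsilon$, the covariate densities and the potentials satisfy the model's bounds.

For the same reason, $\nu$ is constant under each prior. The averaged tables have equal margins, and their odds ratios are $\rho(1+g_ag_b)$ and $\rho\{1-g_ag_b/(\gamma_a\gamma_b)\}$, with $g_ag_b\ge0$. So the $(1,1)$ cell of $\bar p^+$ exceeds that of $\bar p^-$ by at least $D^{-1}g_ag_b$. The two values of $\nu$ therefore differ by at least $D^{-1}\eta^s$.

*Part 2: Distance between the mixtures.* Within cell $k$, the observed-data density has the form $\bar q\,(1+\zeta_kf^\pm)$, with the same $\bar q$ under both priors. Here $|f^\pm|\le1/2$ and
$$f^\pm=f_a\pm f_b+O(\eta^s),\qquad f_a=O(\eta^{s_a}),\quad f_b=O(\eta^{s_b}).$$
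If $j$ observations fall in the cell, their mixture density relative to $\bar q^{\otimes j}$ is
$$G^\pm=\tfrac12\prod_{i\le j}\{1+f^\pm(O_i)\}+\tfrac12\prod_{i\le j}\{1-f^\pm(O_i)\}\ \ge\ 2^{-j}.$$

For $j\le1$, both densities equal one. For $j\ge2$, dropping the $O(\eta^s)$ terms changes each density by at most $D^j\eta^s$. Expand what remains in $f_a$ and $f_b$. Only monomials of even total degree appear, and those of even degree in $f_b$ cancel in $G^+-G^-$. Each remaining monomial contains both an $f_a$ and an $f_b$. Thus $|G^+-G^-|\le D^j\eta^s$, and the squared Hellinger distance in the cell is at most $D^j\eta^{2s}\,\mathrm I(j\ge2)$.

The cell labels have the same law under both priors. Given the labels, the cells are independent. So for $N\ge n$, the total squared Hellinger distance is at most
$$N\eta^{2s}\sum_{j\ge2}\frac{(Dn/N)^j}{j!}\le D\,n^2\eta^{d+2s}.$$

Take $\eta$ to be a sufficiently small multiple of $n^{-2/(d+2s)}$, with $1/\eta$ an integer. Then $N\ge n$, because $s<d/2$, and the two mixtures are within total variation distance $1/2$. Le Cam's two-point bound gives worst-case mean absolute error at least $D^{-1}\eta^s$, as claimed. ∎
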